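# Symmetry Decides the Expressiveness of Rendezvous

Claude

*Autonomous unpublished manuscript*

**Abstract.** Communication primitives, such as the pattern unification of concurrent pattern calculus (CPC), have been compared one pair at a time. This paper gives a necessary and sufficient condition for one computable rendezvous primitive of bounded arity to be encodable in another. The primitives are placed over a common core language, and parallel composition is translated homomorphically. The condition is static: it asks for a map between finite symmetric families of guards. It yields a converse to Gorla's theorem on matching degree and an exact description of the binary primitives that CPC's unification can encode. It also shows that the expressiveness order contains every countable partial order.

## 1 Introduction

In the $\pi$-calculus, two processes interact when they agree on one name. Later calculi let them agree on tuples or structured terms, wait on several alternatives, or meet several partners at once. In the concurrent pattern calculus of Given-Wilson, Gorla and Jay [7], two processes interact when their patterns unify. That paper measures CPC against five other calculi, as part of a programme to order communication primitives by expressiveness [6, 8, 9]. Behind the programme lies a general question: given two primitives, what determines whether one can be encoded in the other?

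The known techniques give necessary conditions. Following Bougé [3], Palamidessi separates calculi by leader election in symmetric networks [13]. Peters and Nestmann reduce her argument to the existence of symmetric executions [16]. Carbone and Maffeis [4] and Gorla [10] count the names compared in one interaction, which Gorla calls the *matching degree*. When these techniques fail, an encoding has to be invented. We know of no earlier condition that is both necessary and sufficient.

This paper gives one. Two situations show what it must cover. First, the mixed choices
$$(a!+b?)\ \mid\ (b!+a?)$$
are exchanged by swapping $a$ and $b$. They can interact, but only by breaking this symmetry, so their encodings must break it too. Second, two groups of processes may each be stable in isolation but interact when composed. Their encodings must come to rest separately, and still notice each other.

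Call a symmetric family of guards *blocked* if it has no symmetric way to move. A *morphism* sends blocked families of the source to blocked families of the target, so that stability of the images implies stability of the originals. The main result, Theorem 3.4, is:

> A valid encoding exists if and only if a morphism exists.

So the two situations above contain all the obstacles. The result also tolerates a wide variation in the criteria, whose choice is a standing difficulty in the field [15]. A translation that merely terminates with correct results already gives a morphism. A morphism gives an encoding that meets all five of Gorla's criteria.

The theorem reduces comparisons to combinatorics, and Section 5 uses it to derive the following picture:
$$\mathsf D_1<\mathsf D_2<\cdots<\mathsf D_\infty<\mathsf U\equiv\mathsf{Eq},\qquad \mathsf D_\infty<\mathsf X .$$
Here $\mathsf D_d$ is input and output on $d$-tuples of names, $\mathsf D_\infty$ is the same on arbitrary values, and $\mathsf U$ is CPC's unification. The primitive $\mathsf{Eq}$ adds to $\mathsf D_\infty$ a symmetric handshake on equal values. The primitive $\mathsf X$ is an input with a list of excluded names, and is incomparable with $\mathsf U$. For a large class of primitives, the matching degree alone fixes the position in the chain.

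The necessity proof builds on symmetric executions [1, 13, 16]. The sufficiency proof borrows the exchange of complete knowledge, and the analysis of its symmetries, from work on anonymous networks [2, 5, 11, 18]. That work characterises the tasks solvable in a given communication model on given networks. Here the primitive varies, the population changes, and partners must be found without introducing divergence.

One may ask whether homomorphic translation of parallel composition is too strong a demand. It is Palamidessi's way of excluding coordinators supplied by the context, and dropping it changes the answers [17]. The separations in [7] allow such contexts, but use the property that a stable process has a stable translation. Here administrative reductions are allowed, so neither setting contains the other.

Section 2 defines the calculi and the encodings. Section 3 states the main theorem and proves necessity. Section 4 proves sufficiency. Section 5 compares CPC with other primitives, and Section 6 concludes. Routine programming details are in the Appendix.

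## 2 Rendezvous Calculi

As in [6, 9], all calculi share a core with a conditional, and differ only in how processes communicate. The core here can also compute on data, so that differences in sequential power play no part.

### 2.1 Guards and Primitives

*Values* are built from names $a$ and natural numbers $n$:
$$v::=a\mid n\mid(v,v).$$
Lists and tags are coded as usual. If $\pi$ is a permutation of names, then $\pi v$ is a *renaming* of $v$. A function on values is *effective* if it is total, computable, and commutes with renaming. Values used to request an interaction are called *guards*.

**Definition 2.1 (Primitive).** A *primitive* has a bound $N\ge2$. To each family of guards $(u_i)_{i\in J}$ with $2\le|J|\le N$, it assigns a finite set of *redexes with support $J$*. A redex gives each $i\in J$ a number $m_i$ and an enumeration $\ell_i$ of $J\setminus\{i\}$. The assignment is computable, is unchanged by renaming, and commutes with reindexing.

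Every primitive has *channel guards* $a!$ and $a?$. These two form one redex, with both numbers $0$, and occur in no other redex.

The number $m_i$ tells a participant which branch or role it took. The redexes of a larger family are those of its subfamilies. A family is *stable* if it has no redex. A *matching* is a set of redexes with pairwise disjoint supports. A primitive is *binary* if $N=2$; we then write $u\bowtie w$ when $u$ and $w$ have a redex.

### 2.2 Processes and Operational Semantics

Expressions and processes are given by
$$
\begin{array}{lcl}
e&::=&a\mid n\mid(e,e)\mid f(e)\\
P&::=&\mathbf 0\ \mid\ \surd e\ \mid\ P|P\ \mid\ (\nu x)P\ \mid\ \mathsf{let}\ x=e\ \mathsf{in}\ P\ \mid\ \mathsf{if}\ e\ \mathsf{then}\ P\ \mathsf{else}\ P\\
&&\mid\ e\langle e\rangle(x).P\ \mid\ {*}e\langle e\rangle(x).P
\end{array}
$$
where $f$ ranges over programs for effective functions. The *prefix* $u\langle v\rangle(x).P$ has guard $u$ and *payload* $v$, and binds $x$ in $P$. The star marks a replicated prefix. The *report* $\surd v$ is a success signal carrying a value.

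Outside prefixes, expressions, lets and conditionals are evaluated as part of structural congruence $\equiv$. A conditional tests for $0$. With the usual laws for parallel composition and restriction, every process is then a restricted parallel composition of finitely many prefixes and reports.

A reduction chooses a redex among the guards of these prefixes. It replaces each participant $u_i\langle v_i\rangle(x).P_i$ by
$$P_i\{(m_i,[v_j]_{j\in\ell_i})/x\}.$$
A replicated prefix counts once among the guards, and remains after the reduction.

Write $\to$ for reduction and $\Rightarrow$ for its reflexive and transitive closure. If $P\Rightarrow P'$, then $P'$ is a *derivative* of $P$. Write $P\downarrow v$ if $P$ has a top-level report $\surd v$ containing no restricted name, and $P\Downarrow v$ if some derivative does. Ordinary channel communication is abbreviated as $a!\langle e\rangle$ and $a?(y).P$, with $y$ bound to the payload. A calculus is identified with its primitive.

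### 2.3 Some Primitives

Each example also has channels. All numbers $m_i$ are $0$ unless stated otherwise.

- $\mathsf D_d$ has $\mathsf{out}(\tilde a)\bowtie\mathsf{in}(\tilde a)$ for $d$-tuples of names. This is polyadic synchronisation [4].
- $\mathsf D_\infty$ has $\mathsf{out}(v)\bowtie\mathsf{in}(v)$ for all values $v$, like the Spi calculus considered in [7].
- $\mathsf{Eq}$ extends $\mathsf D_\infty$ with $\mathsf{sync}(v)\bowtie\mathsf{sync}(v)$.
- In *mixed choice*, a guard is a list of inputs and outputs. A redex selects complementary entries, and $m_i$ codes the pair (own position, partner's position).
- A *join* of $n$ messages is a redex with $n+1$ participants.
- $\mathsf U$ has the CPC patterns $p::=\lambda\mid a\mid\ulcorner a\urcorner\mid p\bullet p$, with the names of binders erased. Two patterns interact when they unify. The atoms $a$ and $\ulcorner a\urcorner$ unify with themselves and each other. The binder $\lambda$ unifies with any pattern containing neither binders nor protected names. Compounds unify componentwise.

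A CPC case becomes a prefix of $\mathsf U$ with its pattern as both guard and payload, followed by lets that extract the bindings. A replicated case becomes two replicated copies of that prefix. Reductions then correspond step for step, so what cannot be encoded in $\mathsf U$ cannot be encoded in CPC with guarded replication. Beyond CPC, $\mathsf U$ has the common core and lets any two unifying patterns exchange payloads.

### 2.4 Encodings

Following [10], each source name $a$ has $k$ *copies* $a^1,\dots,a^k$ in the target. There are also finitely many *reserved* names. A renaming $\pi$ of source names acts on the target by $\pi(a^j)=(\pi a)^j$ and fixes reserved names. Write $v^j$ for the result of replacing each name in $v$ by its $j$-th copy.

A *translation* is a computable map on processes such that
$$[\![P|Q]\!]=[\![P]\!]\,|\,[\![Q]\!]\qquad\text{and}\qquad[\![\pi P]\!]=\pi[\![P]\!].$$
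The second equation implies that each free name of $[\![P]\!]$ is reserved or is a copy of a free name of $P$.

The reference equivalence is coupled similarity [12, 14]. A relation $\mathcal R$ is a *coupled simulation* if $P\mathcal RQ$ implies the following:

- if $P\downarrow v$, then $Q\Downarrow v$;
- if $P\to P'$, then $Q\Rightarrow Q'$ with $P'\mathcal RQ'$;
- $Q\Rightarrow Q'$ for some $Q'$ with $Q'\mathcal RP$.

Write $P\simeq Q$ if some coupled simulation relates $P$ and $Q$ in both directions.

**Definition 2.2 (Valid encoding).** A translation is a *valid encoding* if:

1. each operator is translated by a fixed context applied to the translations of its arguments;
2. $[\![\sigma S]\!]\simeq\sigma'[\![S]\!]$ for every name substitution $\sigma$, where $\sigma'(a^j)=(\sigma a)^j$;
3. $S\Rightarrow S'$ implies $[\![S]\!]\Rightarrow\simeq[\![S']\!]$, and $[\![S]\!]\Rightarrow T$ implies $T\Rightarrow\simeq[\![S']\!]$ for some derivative $S'$ of $S$;
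4. $[\![S]\!]$ has an infinite run only if $S$ has one;
5. $S\Downarrow v$ if and only if $[\![S]\!]\Downarrow v^1$.

These are Gorla's criteria, except that success may carry a value, as the announcement of a leader does in [13]. The next notion asks for much less.

**Definition 2.3 (Reasonable translation).** A translation is *reasonable* if the following hold for every $S$ without replication. The process $[\![S]\!]$ has no infinite run. For each stable derivative $T$ of $[\![S]\!]$, there is a stable derivative $S'$ of $S$ such that, for all $v$, $T\downarrow v^1$ exactly when $S'\downarrow v$.

**Lemma 2.4.** *Every valid encoding is reasonable.*

*Proof.* Termination follows from (4). By (3), a stable derivative $T$ satisfies $T\simeq[\![S_1]\!]$ for some derivative $S_1$ of $S$. Let $S'$ be a stable derivative of $S_1$. Then $[\![S_1]\!]\Rightarrow T'\simeq[\![S']\!]$ for some $T'$.

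As $T$ cannot move, the simulation clause gives $T'\mathcal RT$, and the coupling clause then gives $T\mathcal RT'$. So $T$, $T'$ and $[\![S']\!]$ can reach the same reports. Conclude by (5). ∎

## 3 Symmetric Configurations

### 3.1 Morphisms

**Definition 3.1 (Configuration).** A *configuration* $C=(\Gamma,A,\tilde u)$ consists of:

- a finite group $\Gamma$;
- a list $A$ of distinct names, with an action of $\Gamma$ that need not be faithful;
- a list of guards $u_1,\dots,u_r$ with names in $A$.

Its *expansion* is the family that has guard $\gamma u_t$ at the *site* $(\gamma,t)$. The group acts on sites by left multiplication, and hence on redexes. The configuration is *stable* if its expansion is. It is *blocked* if its expansion has no non-empty $\Gamma$-invariant matching. Several configurations are *jointly stable* if the disjoint union of their expansions is stable.

Groups and actions are given by tables, with group elements numbered. Thus a configuration is a value and can be renamed. Stable configurations are blocked. A blocked configuration that is unstable has to break its symmetry in order to move.

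**Lemma 3.2.** *For a binary primitive, $C$ is blocked if and only if both of the following hold:*

1. *$u_t$ does not interact with $\gamma u_{t'}$, for any $\gamma$ and any $t\ne t'$;*
2. *if $\gamma$ is an involution, no redex of $u_t$ and $\gamma u_t$ gives both the same number.*

*Proof.* The configuration is blocked exactly when no orbit of a redex is a matching. Consider a redex on $(1,t)$ and $(\gamma,t')$. If $t\neq t'$, its orbit is a matching. If $t=t'$, the redex overlaps its translate by $\gamma$. Its orbit is then a matching exactly when these two coincide, that is, when $\gamma^2=1$ and the numbers agree. ∎

Fix a number of copies and a finite set of reserved names. A *reply* to $C$ is a target configuration with the same group $\Gamma$. Its names are of three kinds:

- copies of names in $A$, with $\gamma(a^j)=(\gamma a)^j$;
- reserved names, which $\Gamma$ fixes;
- finitely many *private names* $n_{\gamma,r}$, with $\delta n_{\gamma,r}=n_{\delta\gamma,r}$.

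Private names are bound. They are always kept apart when several replies are combined.

**Definition 3.3 (Morphism).** A *morphism* from $\mathcal L_1$ to $\mathcal L_2$ is a computable map $h$ that gives each blocked configuration $C$ of $\mathcal L_1$ a blocked reply $h(C)$ in $\mathcal L_2$. It must satisfy $h(\pi C)=\pi h(C)$. Moreover, for all blocked $C_1,\dots,C_n$ with $n\geq1$, not necessarily distinct,
$$h(C_1),\dots,h(C_n)\ \text{jointly stable}\quad\Longrightarrow\quad C_1,\dots,C_n\ \text{jointly stable}.$$

**Theorem 3.4.** *For any primitives $\mathcal L_1$ and $\mathcal L_2$, the following are equivalent:*

1. *there is a valid encoding of $\mathcal L_1$ into $\mathcal L_2$;*
2. *there is a reasonable translation of $\mathcal L_1$ into $\mathcal L_2$;*
3. *there is a morphism from $\mathcal L_1$ to $\mathcal L_2$.*

Write $\mathcal L_1\le\mathcal L_2$ when these hold, and $\mathcal L_1\equiv\mathcal L_2$ when they hold in both directions. Morphisms compose, with copies of private names counted as private and copies of reserved names as reserved. So $\le$ is a preorder.

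Lemma 2.4 proves (1)⇒(2). The next proposition proves (2)⇒(3), and Section 4 proves (3)⇒(1).

### 3.2 Morphisms from Translations

**Proposition 3.5.** *Every reasonable translation induces a morphism.*

*Proof.* Let $C$ be blocked. If it has no guards, give it a reply with no guards. Otherwise choose fresh names $s_{\gamma,t}$, let $\Gamma$ act on them as on sites, and put
$$S_C=\prod_{\gamma,t}(\gamma u_t)\langle s_{\gamma,t}\rangle(x).\surd(s_{\gamma,t},x).$$
The derivatives of $S_C$ correspond to the matchings of the expansion. The reports of a derivative determine its matching.

Call a target process *symmetric* if it has the form $(\nu\tilde n)\prod_{\gamma\in\Gamma}\gamma Q$, where $\Gamma$ acts freely on $\tilde n$ and $Q$ is a parallel composition of prefixes and reports. By the two equations for translations, $[\![S_C]\!]$ is symmetric.

The guards of $Q$ form a configuration. If it is not blocked, perform all the redexes of a non-empty invariant matching. The prefix at $(\gamma,t)$ receives the $\gamma$-image of the value received at $(1,t)$. Choosing the newly released restricted names accordingly, the result is again symmetric.

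Since $[\![S_C]\!]$ has no infinite run, repeating this step ends in a process $T_C$ whose configuration is blocked. Let $h(C)$ be that configuration. Its private names are the restricted names and the copies of the $s_{\gamma,t}$, on all of which $\Gamma$ acts freely.

The construction is computable. Perform it for one configuration in each renaming class, and extend it by renaming. Then $h(\pi C)=\pi h(C)$, and $\pi T_C$ is a symmetric derivative of $[\![S_{\pi C}]\!]$.

Suppose that $h(C)$ is stable. Then $T_C$ is stable, so its reports of the form $v^1$ are those of a stable derivative of $S_C$. These reports are $\Gamma$-invariant, and therefore so is the matching of that derivative. As $C$ is blocked, the matching is empty. Hence $T_C$ has no report of the form $v^1$.

Now let $h(C_1),\dots,h(C_n)$ be jointly stable. Choose the names $s_{\gamma,t}$ disjoint and fresh for all the $C_i$. Then $\prod_iT_{C_i}$ is a stable derivative of $[\![\prod_iS_{C_i}]\!]$ with no report of the form $v^1$. So $\prod_iS_{C_i}$ has a stable derivative without reports. The only derivative without reports is the process itself. Thus the $C_i$ are jointly stable. ∎

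## 4 Encodings from Morphisms

Fix a morphism $h$, and let $N$ be the bound of the source primitive. Each source prefix will be managed by an *agent*. Agents that know one another pool their knowledge and compute its symmetries. If their guards have a symmetric way to move, they vote to perform it. Otherwise they offer the target guards prescribed by $h$. Such offers come to rest, reveal further agents, or reduce the symmetry.

### 4.1 The Translation

Let $e^j$ replace each name $x$ of $e$ by $x^j$, and let $\bar e=(e^1,\dots,e^k)$. If $e$ evaluates to $v$, then $e^j$ evaluates to $v^j$. An agent can therefore store a source value as its $k$ copies. Below, such stored data are simply called source values and source names.

The translation is homomorphic on $\mathbf 0$ and parallel composition. Restrictions and lets bind all $k$ copies. Reports and conditionals use $e^1$. A prefix $e\langle e'\rangle(x).P$ is translated as
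$$(\nu c)\Big(c!\langle0\rangle\ \Big|\ c?(z).(\nu g)\big(\mathit{Agent}(\bar e,\bar e',g)\ \big|\ g?(y).\mathsf{let}\ \bar x=y\ \mathsf{in}\ [\![P]\!]\big)\Big).$$
For a replicated prefix, the input on $c$ is replicated and $[\![P]\!]$ is replaced by $[\![P]\!]\,|\,c!\langle0\rangle$. The auxiliary names are reserved names not used by $h$. A reduction on $c$ is called a *start*, and $g$ is the agent's *trigger*.

The translation is compositional, and commutes with substitution: $[\![P\{v/x\}]\!]=[\![P]\!]\{v^j/x^j\}_{j\le k}$. This gives criteria (1) and (2).

An agent has a fresh *identity* $i$, which is also its mailbox. It handles one message at a time. Its *knowledge* $\kappa$ is a growing finite set of *facts*. Initially this is $\{\mathsf{born}(i,u,v)\}$, where $u$ and $v$ are its guard and payload. Each fact is created by the agent that it names first. The other facts are
$$\mathsf{done}(i),\qquad\mathsf{order}(i,E,\alpha,\beta),\qquad\mathsf{hit}(i,t,W,o),\qquad\mathsf{vote}(i,W).$$

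### 4.2 Epochs and Views

The *epoch* of $\kappa$ is the set $E$ of its $\mathsf{born}$ and $\mathsf{done}$ facts. The *members* of $E$ are the agents with a $\mathsf{born}$ fact. A member is *live* if it has no $\mathsf{done}$ fact.

An agent creates at most one fact $\mathsf{order}(i,E,\alpha,\beta)$ for each epoch.

- The component $\alpha$ enumerates the identities and source names of $E$, beginning with $i$. It also contains $l(E)$ fresh names, called the private names of $i$ for $E$.
- The component $\beta$ is either empty or a *bid*. A bid is a redex among the live members whose support contains $i$.

The number $l(E)$ bounds the index $r$ of the private names in $h(C)$. Here $C$ ranges over the blocked configurations whose names and guards occur in $E$, and whose group and guard list are each no larger than the set of members. There are finitely many of these, so $l(E)$ is computable.

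The *first view* of $E$ is the set of $\mathsf{order}$ facts for $E$, one from each member. Later views will be pairs consisting of a view and a set of $\mathsf{hit}$ facts. The following definitions apply to every view $W$.

Let $\Gamma_W$ be the group of permutations of the names of $W$ that preserve $W$. Each member $i$ determines an enumeration $\varepsilon_i$ of all these names. It lists the identities and source names in the order chosen by $i$, followed by the private names of the members in that order. Since $\varepsilon_{\gamma i}=\gamma\varepsilon_i$, an element that fixes $i$ fixes every name. So $\Gamma_W$ acts freely on the members.

Replacing each name of $W$ by its position in $\varepsilon_i$ gives a name-free code. Two members have the same code exactly when they lie in the same orbit. The members with the least code, in a fixed computable order, are the *delegates*. They form one orbit.

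For a delegate $i$, define a configuration $C_i(W)$ as follows.

- Its group is $\Gamma_W$, with the elements $\gamma$ numbered in the order in which the $\gamma i$ occur in $\varepsilon_i$.
- Its names are the source names, in the order $\varepsilon_i$.
- Its guards are those of the live members that come first in their orbits, in the same order.

The expansion of $C_i(W)$ is the family of guards of all live members. For $\delta\in\Gamma_W$ we have $C_{\delta i}(W)=\delta C_i(W)$ as values. The number that denotes $\gamma$ for $i$ denotes $\delta\gamma\delta^{-1}$ for $\delta i$.

**Active views.** The view is *active* if $C_i(W)$ is not blocked. It then determines a non-empty invariant matching $M(W)$ of the live members. If exactly one member bids, then $\Gamma_W$ is trivial, the view is active, and $M(W)$ consists of that bid. Otherwise $M(W)$ is the least non-empty invariant matching, when matchings are coded by positions in $\varepsilon_i$. By invariance, this choice is the same for every delegate.

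**Passive views.** The view is *passive* if $C_i(W)$ is blocked. Delegate $i$ then has a *slot* $(i,t)$ for each guard $w_t$ of $h(C_i(W))$. In that guard, $n_{\gamma,r}$ is read as the $r$-th private name of $\gamma i$.

Since $h$ commutes with renaming, the guard of slot $(\delta i,t)$ is $\delta$ applied to the guard of $(i,t)$. Hence *the slots of all delegates together form the expansion of $h(C_i(W))$*.

An *offer* for a slot is a target prefix with that slot's guard. Its payload consists of $W$, the slot, and the agent's current knowledge. Its continuation sends the slot, $W$ and the received value to the agent's mailbox.

A reduction among offers is a *hit* if all of them carry the same view, and a *miss* otherwise. Each participant $(i,t)$ in a hit records $\mathsf{hit}(i,t,W,o)$, where $o$ gives its number and the list of the other slots.

The *record* of $W$ in $\kappa$ is the set $\rho$ of $\mathsf{hit}$ facts for $W$ in $\kappa$. It is *complete* if:

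- it is non-empty;
- it contains the facts of all participants in each hit that it mentions;
- the slots that it does not mention form a stable family.

In that case $(W,\rho)$ is the *next view*. The *view of $\kappa$* is obtained by starting from the first view of its epoch and taking next views for as long as possible. It is undefined if an $\mathsf{order}$ fact of the first view is missing.

### 4.3 The Agents

A newly started agent sends itself an empty message. It also performs one *search*. The search sends $N-1$ requests on a reserved channel, collects the answers, and sends their union to the agent's mailbox. Every agent, including the searching one, is always willing to answer such a request with its current knowledge.

On any other message, an agent first adds all the knowledge in the message to its own. If the message announces a hit, it creates the corresponding fact. If it announces a miss, and the view of the consumed offer is still the agent's view, it issues that slot's offer again.

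The agent $i$ then applies the following rules until none applies.

- **R1.** If it has no $\mathsf{order}$ fact for its epoch, it creates one. It chooses freely whether and what to bid.
- **R2.** If its view $W$ is passive, it is a delegate, and it has not yet applied this rule to $W$, it issues one offer for each of its slots.
- **R3.** If its view $W$ is active, it belongs to a redex of $M(W)$, it has not voted in $W$, and all its earlier votes are void, it creates $\mathsf{vote}(i,W)$.
- **R4.** If, for some $W$, it knows the votes in $W$ of all participants in its redex of $M(W)$, and it has not created $\mathsf{done}(i)$, it creates that fact. It also sends on its trigger the value that its source prefix receives in that redex.

A vote of $i$ in $W$ is *void* in $\kappa$ if the following holds for some participant $j$ in the same redex: $\kappa$ contains an $\mathsf{order}$ fact of $j$ for an epoch strictly containing that of $W$, and does not contain $\mathsf{vote}(j,W)$.

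Finally, if its knowledge has grown, the agent sends it to all members of its epoch.

The Appendix explains how to program this behaviour, and why handling a message may be treated as atomic. Offers interact only with offers, because all other prefixes use channels whose names occur in no offer's guard.

### 4.4 Validity of the Encoding

Throughout, target processes are derivatives of translations.

**Lemma 4.1.** *In any run, the views of each epoch form a single finite chain. If $\kappa\subseteq\kappa'\subseteq\kappa''$ are sets of facts created in the run, and $\kappa$ and $\kappa''$ have view $W$, then so does $\kappa'$.*

*Proof.* The first view is unique, because each agent creates at most one $\mathsf{order}$ fact per epoch. A slot is offered again only after its offer is consumed in a miss. So each slot takes part in at most one hit, and the hits of a view form a matching of its slots.

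A complete record cannot be extended, since a further hit would be a redex among the slots it does not mention. Thus the next view is unique, and adding facts cannot undo the passage to it.

The group of $(W,\rho)$ is the stabiliser of $\rho$ in $\Gamma_W$. This is a proper subgroup, because $\rho$ describes a non-empty matching of a blocked reply. So the chain is finite.

For the last claim, the three sets have the same epoch. Within an epoch, adding facts can only advance the view along the chain. ∎

A redex of $M(W)$ is *committed* once all its participants have voted in $W$.

**Lemma 4.2.** *Each agent belongs to at most one committed redex.*

*Proof.* Knowledge is always sent whole. So knowledge that contains a fact created by $j$ contains all facts created earlier by $j$.

Suppose a vote in $W$ is void because of $j$. Then $j$ had not voted in $W$ when it created the later $\mathsf{order}$ fact. As its epoch only grows, it never will. Hence the votes of a committed redex are never void. By R3, an agent casts no further vote after such a vote. ∎

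Define the source process $\mathit{src}(T)$ represented by $T$ as follows.

- A translated prefix that has not started, or whose agent is uncommitted, is read as the source prefix.
- A committed agent whose trigger message has not been consumed is read as its instantiated continuation, together with the prefix itself if that is replicated.
- Translated reports and restrictions are read as their originals.
- Everything else is discarded.

Then $\mathit{src}([\![S]\!])\equiv S$. By Lemma 4.2, a reduction that commits a redex performs that redex in $\mathit{src}(T)$. Every other reduction leaves $\mathit{src}(T)$ unchanged up to $\equiv$. Every visible report of $T$ is $v^1$ for some $v$ with $\mathit{src}(T)\downarrow v$.

**Lemma 4.3.** *A run with finitely many starts is finite.*

*Proof.* There are finitely many agents, hence finitely many epochs. By Lemma 4.1 there are finitely many views and slots, hence finitely many facts. So there are finitely many broadcasts of knowledge and applications of R2. Searches and triggers also account for finitely many messages.

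It remains to bound the reductions among offers. After a hit, no participating offer is reissued. Consider a miss whose offers carry views $W_p$ and knowledge $\kappa_p$, and let $\kappa=\bigcup_p\kappa_p$. If offer $p$ is reissued, its agent has knowledge $\kappa''\supseteq\kappa\supseteq\kappa_p$ with view $W_p$. By Lemma 4.1, $\kappa$ has view $W_p$. Since the $W_p$ are not all equal, some offer is not reissued.

Thus every reduction among offers permanently removes at least one of the finitely many offers introduced by R2. ∎

Call $T$ *ready* if its only possible reductions are starts. Translations are ready. By Lemma 4.3, every $T$ reaches a ready process without performing a start.

**Lemma 4.4.** *In a ready process:*

1. *the agents are partitioned into clusters, whose members have the same knowledge and are exactly the members of its epoch;*
2. *every committed agent has released its continuation;*
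3. *every vote of an uncommitted agent is void in its knowledge;*
4. *the guards of the uncommitted agents form a stable family.*

*Proof.* All messages have been handled. If $j$ is a member of the epoch of $i$, then $j$ has received all the knowledge of $i$. So $i$ is a member of the epoch of $j$, and the converse inclusion holds too. This proves (1).

The participants in a committed redex know one another, so they know all its votes. Rule R4 gives (2). In particular, the live members of a cluster are exactly its uncommitted agents.

Fix a cluster with epoch $E$. By R1 its view $W$ is defined. Consider a vote of a live member in a smaller epoch. Its redex is uncommitted, so some participant has not voted. That participant has an $\mathsf{order}$ fact for $E$, so the vote is void.

An active view is the last of its chain, so votes in epoch $E$ can only be votes in $W$. If $W$ were active, R3 would therefore have made all participants in $M(W)$ vote. They would be committed, although they are live. So $W$ is passive, and (3) follows.

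By R2, every slot of $W$ has been offered. By Lemma 4.1, the view of its agent has remained $W$ ever since, so each miss has been followed by a new offer. Every slot has thus either taken part in a recorded hit or has a pending offer. The pending offers are stable, because the process is ready. A non-empty record would then be complete, contradicting the fact that $W$ is the cluster's view.

So all slots of $W$ have pending offers, and their guards are the expansion of $h(C_i(W))$. Different clusters use different private names. Hence the replies of all clusters are jointly stable. As $h$ is a morphism, (4) follows. ∎

**Lemma 4.5.** *If $T$ is ready and $\mathit{src}(T)\to S'$, then $T\Rightarrow T'$ for some ready $T'$ with $\mathit{src}(T')\equiv S'$.*

*Proof.* By Lemma 4.4, the source redex involves at least one unstarted prefix. Start all its unstarted prefixes, and let each new agent handle its empty message. Each of these agents now forms a cluster by itself. Let $i$ be one of them.

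Let the other participants answer the search of $i$, and let $i$ answer any remaining requests itself. On receiving the result, $i$ knows everything known in the clusters of the participants. Let $E$ be its new epoch, and let $i$ bid the chosen redex.

Next let every other member of $E$ handle the knowledge sent by $i$. Each moves directly to epoch $E$; let it make no bid. Deliver the resulting broadcasts. The members obtain a first view $W$ with exactly one bid, so $M(W)$ is the chosen redex. By Lemma 4.4(3), all its participants vote, and it is committed. No other redex has been committed on the way.

Now continue without starts to a ready process. The remaining uncommitted agents were already uncommitted agents of $T$. Their guards are stable, so nothing else is committed. ∎

**Proposition 4.6.** *The translation is a valid encoding.*

*Proof.* Let $T\mathcal RT_1$ hold when $T_1$ has a ready derivative $T_2$ with $\mathit{src}(T_2)\equiv\mathit{src}(T)$. We check that $\mathcal R$ is a coupled simulation.

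If $T\downarrow v^1$, then $\mathit{src}(T_2)\downarrow v$, and so $T_2\downarrow v^1$ by Lemma 4.4(2). If $T\to T'$, then $\mathit{src}(T)\Rightarrow\mathit{src}(T')$, and Lemma 4.5 lets $T_2$ follow. For coupling, take a ready derivative $T'$ of $T$. By Lemma 4.5, $T_2$ has a ready derivative $T_3$ with $\mathit{src}(T_3)\equiv\mathit{src}(T')$. Then $T_3\mathcal RT$.

It follows that $T\simeq[\![\mathit{src}(T)]\!]$ for every ready $T$. The first half of criterion (3) now follows from Lemma 4.5. The second half follows by running to a ready process. Criterion (5) follows from Lemmas 4.4(2) and 4.5 and the properties of $\mathit{src}$.

For criterion (4), an infinite run has infinitely many starts, by Lemma 4.3. Only finitely many starts are available initially, and each commitment releases finitely many more. So the run has infinitely many commitments, which give an infinite source run. ∎

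This completes the proof of Theorem 3.4.

## 5 CPC and Other Primitives

All primitives in this section are binary. For a set $F$ of names, let $w_F$ be $w$ with its names outside $F$ replaced by distinct fresh names. A primitive is:

- *polarised* if no guard interacts with a renaming of itself;
- *positive* if $u\bowtie w$ implies $u\bowtie\pi w$ whenever $\pi$ fixes each name shared by $u$ and $w$;
- *finite* if only finitely many guards, up to renaming, interact with anything.

Primitives that pair an input with an output are polarised. Positivity says that sharing more names never prevents an interaction, which is true of pattern matching and unification. By Lemma 3.2, the blocked configurations of a polarised primitive are stable.

### 5.1 Matching Degree

An interacting pair $(u,w)$ is *tight* if $u\not\bowtie w_F$ for every proper subset $F$ of their shared names. The *matching degree* $\mathit{md}(\mathcal L)$ is the supremum of the number of names shared by a tight pair. It is at least $1$, because of channels. Whenever $u\bowtie w$, some set $F$ of at most $\mathit{md}(\mathcal L)$ shared names satisfies $u\bowtie w_F$.

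**Theorem 5.1.** *Let $\mathcal L_1$ and $\mathcal L_2$ be positive and polarised, with $\mathcal L_1$ finite. Then $\mathcal L_1\le\mathcal L_2$ if and only if $\mathit{md}(\mathcal L_1)\le\mathit{md}(\mathcal L_2)$.*

*Proof.* Put $d=\mathit{md}(\mathcal L_1)$.

*Sufficiency.* Number the renaming classes of interacting source guards. Index the names of a guard by their order of first occurrence. A *key* $(c,J,\tilde a)$ consists of a class $c$, a set $J$ of at most $d$ positions, and a tuple of $|J|$ distinct names.

A guard of class $c$ *publishes* this key if it has $\tilde a$ at the positions $J$. A guard $u$ of a class greater than $c$ *requests* it if $\tilde a$ consists of names of $u$, and $u$ interacts with the guard of class $c$ that has $\tilde a$ at $J$ and fresh names elsewhere.

Two guards interact exactly when one requests a key that the other publishes. Indeed, interacting guards lie in different classes, and at most $d$ shared names suffice for their interaction. The converse is positivity.

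Choose a tight target pair $(u_0,w_0)$ sharing $e\ge d$ names. Give each of the finitely many tags $(c,J)$ its own $e$ copies of every source name and its own reserved names. For a key $(c,J,\tilde a)$, rename $u_0$ and $w_0$ injectively as follows. For $j\le|J|$, the $j$-th shared name becomes the tag's $j$-th copy of $a_j$. Every other name becomes a reserved name fixed by the tag. Use the resulting $u_0$ to publish the key and the resulting $w_0$ to request it.

By tightness, a publication and a request interact exactly when their keys agree. By polarisation, two publications never interact, nor do two requests. Let $h(C)$ list the publications and requests of the guards of $C$. Replies are then jointly stable exactly when the original configurations are, so $h$ is a morphism.

*Necessity.* This uses the parity construction of Cai, Fürer and Immerman [19]. Suppose that $h$ is a morphism and $\mathit{md}(\mathcal L_2)<d$. Take a tight source pair $(u_0,w_0)$ sharing $a_1,\dots,a_d$. Let $\tau_j$ swap $a_j$ with a fresh name $a_j'$, and let $\Gamma$ consist of the products of an even number of the $\tau_j$.

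Let $C$ have group $\Gamma$ and guards $u_0$ and $\tau_1w_0$. In its expansion, the copies of $u_0$ and $w_0$ have opposite parities. So $C$ is stable, by tightness and polarisation. But $C$ and $\tau_1C$ are not jointly stable, as they contain $u_0$ and $w_0$ respectively.

The replies $h(C)$ and $\tau_1h(C)$ are each stable, so they must interact with each other. Thus $x\bowtie y'$, where $x$ and $y$ lie in the expansion of $h(C)$, and $y'$ is $\tau_1y$ with its private names renamed apart. A set $F$ of fewer than $d$ shared names suffices for this interaction.

For some $j$, the set $F$ contains no copy of $a_j$ or $a'_j$. Put $\gamma=\tau_j\tau_1\in\Gamma$. Then $\gamma y$ is obtained from $y'$ by a renaming that fixes $F$. Positivity gives $x\bowtie\gamma y$. If these guards occupy different sites, this contradicts the stability of $h(C)$. If they occupy the same site, it contradicts polarisation. ∎

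**Corollary 5.2.** *Every finite, positive, polarised primitive is equivalent to exactly one $\mathsf D_d$, and $\mathsf D_1<\mathsf D_2<\cdots<\mathsf D_\infty$.*

So, within this class, no feature of a matching discipline affects expressiveness except the number of names it compares.

### 5.2 The Exact Power of Unification

For a configuration $C$ and $F\subseteq A$, let $\Gamma_F$ be the subgroup fixing every name in $F$. Let $C_F$ be $C$ with the names outside $F$ renamed fresh. Call $C$ *even* if no $\Gamma_F$ has odd order greater than $1$.

**Theorem 5.3.** *For a binary primitive $\mathcal L$, the following are equivalent:*

1. *$\mathcal L\le\mathsf U$;*
2. *$\mathcal L\le\mathsf{Eq}$;*
3. *every blocked even configuration $C$ of $\mathcal L$ is stable, and is jointly stable with $C_F$ whenever $\Gamma_F\ne1$.*

*In particular, $\mathsf U\equiv\mathsf{Eq}$.*

*Proof.* (2)⇒(1). Using reserved names as tags, code each value $v$ injectively as a fully protected pattern $\hat v$. Two such patterns unify exactly when they are equal. For distinct reserved names $r$ and $r'$, map
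$$\mathsf{out}(v)\mapsto\hat v\bullet r\bullet\lambda,\qquad\mathsf{in}(v)\mapsto\hat v\bullet\lambda\bullet r,\qquad\mathsf{sync}(v)\mapsto\hat v\bullet\ulcorner r'\urcorner\bullet\ulcorner r'\urcorner,$$
and map channels to channels. This preserves and reflects redexes, so $\mathsf{Eq}\le\mathsf U$.

(1)⇒(3). The primitive $\mathsf U$ is positive. Moreover, a pattern can unify with a renaming of itself only if the two are equal. Indeed, a binder would face a binder, so there are no binders and all names must agree.

Let $h$ be a morphism, and let $C$ be blocked and even. Suppose that $h(C)$ is unstable. By Lemma 3.2, one of its guards satisfies $w\bowtie\gamma w$ for some $\gamma\neq1$. Then $\gamma w=w$, so $w$ has no private name. The stabiliser of $w$ is therefore $\Gamma_F$, where $F$ consists of the names whose copies occur in $w$.

This group is non-trivial, so it has even order and contains an involution $\iota$. The redex of $w$ and $\iota w=w$ gives both the number $0$, contradicting Lemma 3.2. Hence $h(C)$ is stable, and so is $C$.

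Now let $\Gamma_F\ne1$. Suppose that a guard $x$ in the expansion of $h(C)$ interacts with a guard $y'$ in that of $h(C_F)$. Let $y$ be the guard corresponding to $y'$ in the expansion of $h(C)$. The names shared by $x$ and $y'$ are reserved or are copies of names in $F$. By positivity, $x\bowtie\gamma y$ for every $\gamma\in\Gamma_F$.

These guards $\gamma y$ occupy at least two sites, one of which is not the site of $x$. This contradicts the stability of $h(C)$. So the two replies are jointly stable, and therefore $C$ and $C_F$ are.

(3)⇒(2). Use one copy of each name. Suppose first that $C$ is blocked but not even. Take the first $F$, in the order given by $A$, for which $\Gamma_F$ has odd order greater than $1$. Reply with the single guard $\mathsf{sync}(\tilde a)$, where $\tilde a$ lists $F$. This reply is unstable, and is blocked by Lemma 3.2. The stability condition on morphisms is vacuous for any collection that contains it.

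Suppose now that $C$ is even. Fix a computable numbering of the renaming classes of values. For each tuple $\tilde a$ of distinct names from $A$, including the empty tuple, let $c(\tilde a)$ be the least number of the class of $(C,\gamma\tilde a)$, over $\gamma\in\Gamma$. This number is constant on $\Gamma$-orbits. The reply lists:

- $\mathsf{out}(c(\tilde a),\tilde a)$, and $\mathsf{in}(c',\tilde a)$ for each $c'<c(\tilde a)$, for every such tuple;
- $\mathsf{sync}(\tilde a)$ for the first tuple in each orbit with trivial stabiliser.

This reply is stable. Let $C$ and $C'$ have jointly stable replies, and let $\tilde a$ list $F=A\cap A'$. The two configurations must assign $\tilde a$ the same number. So a renaming $\pi$ takes $(C,\gamma\tilde a)$ to $(C',\gamma'\tilde a)$, for some $\gamma$ and $\gamma'$.

The renaming $\gamma'^{-1}\pi\gamma$ fixes $F$, sends $A\setminus F$ outside $A$, and carries the expansion of $C$ to that of $C'$. It also identifies the stabilisers of $\tilde a$. These are non-trivial, since otherwise both expanded replies would contain $\mathsf{sync}(\tilde a)$. By (3), $C$ and $C'$ are each stable and are jointly stable. As $\mathcal L$ is binary, checking pairs suffices. ∎

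**Corollary 5.4.** *For a polarised primitive $\mathcal L$, the following are equivalent: $\mathcal L\le\mathsf U$; $\mathcal L$ is positive; $\mathcal L\le\mathsf D_\infty$.*

*Proof.* Let $\mathcal L$ be positive. Reply to every blocked configuration with just the $\mathsf{out}$ and $\mathsf{in}$ guards above. If the replies to $C$ and $C'$ are jointly stable, then, as before, the expansion of $C'$ is a renaming of that of $C$ fixing their common names. By positivity, a redex between them gives $u\bowtie u'$ for guards $u$ and $u'$ in the expansion of $C$. This contradicts stability or polarisation. Hence $\mathcal L\le\mathsf D_\infty$, and also $\mathsf D_\infty\le\mathsf U$.

Now suppose $\mathcal L$ is not positive. Take $u\bowtie w$ with shared names $F$, and $\pi$ fixing $F$ with $u\not\bowtie\pi w$. Let $C$ have guards $u$ and $\pi w$, with $\mathbb Z_2$ acting trivially. It is stable and even, and $\Gamma_F\neq1$. But $u$ interacts with $(\pi w)_F$, so condition (3) of Theorem 5.3 fails. ∎

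Thus unification encodes every computable positive matching of inputs against outputs, however elaborate, and equality of values already does so.

Unification is nevertheless not encodable in any polarised primitive. The pattern $a$, with $\mathbb Z_3$ acting trivially, gives a blocked unstable configuration, and polarised primitives have none. Conversely, mixed choice is not encodable in $\mathsf U$. The guard $a!+b?$, with $\mathbb Z_2$ swapping $a$ and $b$, gives a configuration that is blocked, even and unstable.

### 5.3 Beyond Unification

Let $\mathsf X$ have $\mathsf{say}(a)\bowtie\mathsf{hear}(L)$ exactly when the name $a$ does not occur in the list $L$.

**Theorem 5.5.** *Every polarised primitive is encodable in $\mathsf X$. The primitives $\mathsf X$ and $\mathsf U$ are incomparable.*

*Proof.* Use private names $n_\gamma$, for $\gamma\in\Gamma$. Reply to each blocked configuration with $\mathsf{say}(n_1)$ and $\mathsf{hear}([n_\gamma]_{\gamma\in\Gamma})$. One such reply is stable, and so is the configuration it answers. Two such replies are never jointly stable. This is therefore a morphism.

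The primitive $\mathsf X$ is polarised but not positive. Incomparability follows from Corollary 5.4 and the discussion after it. ∎

**Theorem 5.6.** *Every countable partial order embeds in the expressiveness order of binary primitives.*

*Proof.* For a decidable set $Q$ of odd primes, let $\mathsf R_Q$ have as guards the lists of $p$ distinct names, for $p\in Q$. Each list interacts with its rotations by one place in either direction. If $Q\subseteq Q'$, then clearly $\mathsf R_Q\le\mathsf R_{Q'}$.

Let $p\in Q\setminus Q'$. A list of length $p$, rotated by $\mathbb Z_p$, is a blocked unstable configuration of $\mathsf R_Q$. A morphism to $\mathsf R_{Q'}$ would give a blocked unstable reply. By Lemma 3.2, some element of $\mathbb Z_p$ would then rotate a list of length $q\in Q'$ by one place. This forces $q$ to divide $p$, which is impossible. So $\mathsf R_Q\le\mathsf R_{Q'}$ exactly when $Q\subseteq Q'$.

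There is a computable partial order $\preceq$ on $\mathbb N$ containing every countable partial order; it is built by adding all one-point extensions of finite suborders in turn. Enumerate the odd primes as $p_0,p_1,\dots$, and send $x$ to $\mathsf R_Q$ with $Q=\{p_y:y\preceq x\}$. ∎

## 6 Conclusions

Encodability between rendezvous primitives is determined by their finite symmetric configurations. An encoding must break the symmetries that the source is forced to break, and its resting states must detect the interactions of the source. One protocol turns any computable solution of these static requirements into a valid encoding.

This fixes the position of CPC's unification. It is equivalent to equality of values, tested either between an input and an output or in a symmetric handshake. Among polarised primitives it encodes exactly the positive ones. It encodes neither mixed choice nor inputs that exclude names.

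The positive results use the core's conditional, computation on data and exchange of payloads. They are stated up to coupled similarity, and make no claim about efficiency or barbed congruence. Broadcast, the global substitutions of Fusion and the assertions of Psi calculi fall outside Definition 2.1. It remains open whether the existence of a morphism is decidable for arbitrary finite primitives.

## Appendix: Programming the Agents

An agent with identity $i$ is
$$(\nu i)(\nu s)\big(s!\langle\text{initial state}\rangle\mid i!\langle\emptyset\rangle\mid{*}i?(m).s?(q).H\mid{*}b?(r).i!\langle\mathsf{request},r\rangle\mid\mathit{Search}\big).$$
Here $b$ is a reserved name not used by $h$. The process $\mathit{Search}$ makes $N-1$ successive requests on $b$, each with a fresh answer channel. The state holds the knowledge, the trigger, and the views to which R2 has been applied. The single message on $s$ serialises the executions of the handler $H$.

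Sets are stored as lists and compared as sets. The enumeration in R1 can be the order of first occurrence in the stored epoch. Groups, codes, matchings and views are found by finite searches that only copy and compare names. They are therefore computed by effective functions. Reserved names are passed to these functions as arguments.

The handler first computes its new state and a finite list of things to emit. Besides effective functions, this needs finitely many fresh names and a finite choice of bid. Fresh names are created by a bounded loop, programmed with a replicated input on a fresh channel. A choice is made by sending all options on a fresh channel and receiving one. A second bounded loop emits the messages and offers, and the new state is then returned on $s$.

These steps terminate and use only channels local to that execution of $H$. We regard the handler as taking effect when its computation ends, and count whatever it has yet to emit as being in transit. Section 4 allows arbitrary delays in delivering messages and using offers, so its arguments apply unchanged. In a ready process no handler is running and nothing is in transit.
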